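\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amsthm,amssymb,amsmath}

\newcommand{\ex}{\operatorname{ex}}
\newcommand{\conf}[1]{Conf(#1)}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\title{Sparse planar graphs with the smallest independence number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every $n$-vertex planar graph has an independent set of size at least $n/4$. It is a long-standing problem to describe the extremal graphs, or to recognize them in polynomial time; an algorithm was known for maximum degree at most four. We solve both problems for planar graphs of maximum average degree at most five, and so for all planar graphs of maximum degree five. The extremal graphs are assembled from finitely many pieces, and $\alpha(G)\ge (n+k)/4$ can be decided in time $2^{O(\sqrt k)}n^{O(1)}$. For maximum degree six, no finite list of pieces suffices.
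\end{abstract}

The Four Color Theorem~\cite{AH,RSST} implies that every $n$-vertex planar graph $G$ satisfies $\alpha(G)\ge n/4$. In other words, its \emph{excess}
$$\ex(G)=4\alpha(G)-n$$
is non-negative. We call a non-empty planar graph \emph{tight} if its excess is zero. Examples include $K_4$, the square $C_8^2$ of the $8$-cycle, the icosahedron, and every planar graph whose vertex set can be partitioned into copies of these.

No description of the tight graphs is known, and neither is a polynomial-time algorithm that recognizes them. More generally, Niedermeier~\cite{Nie} asked whether deciding $\alpha(G)\ge(n+k)/4$ is fixed-parameter tractable in $k$; see~\cite{DM} for the history of this question. To our knowledge, the strongest positive result is the following.

\begin{theorem}[Dvořák and Mnich~\cite{DM}, see also~\cite{Mnich}]\label{thm-dm}
For an $n$-vertex planar graph $G$ of maximum degree at most $4$, one can decide whether $\alpha(G)\ge (n+k)/4$ in time $2^{O(\sqrt k)}n$.
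\end{theorem}

We go past degree four, and we need no bound on individual degrees. The \emph{maximum average degree} of a graph is the largest average degree of its subgraphs (all our graphs are simple).

\begin{theorem}\label{thm-struct}
Let $G$ be a planar graph of maximum average degree at most $5$. Then all but at most $3000\ex(G)$ vertices of $G$ can be covered by pairwise disjoint tight induced subgraphs with at most $52$ vertices each. In particular, a non-empty such graph is tight if and only if its vertex set can be partitioned into tight subgraphs of this size.
\end{theorem}

The number $5$ can be replaced by any number less than $5.1$ if the other constants are changed. In terms of maximum degree the theorem is best possible: it fails for maximum degree $6$, whatever the constants (Proposition~\ref{prop-family}).

\begin{theorem}\label{thm-alg}
Fix $d<5.1$. Let $G$ be an $n$-vertex planar graph, and let $k\ge1$ and $h\ge 0$ be integers such that every subgraph $F$ of $G$ has at most $\frac d2|V(F)|+h$ edges. Given $G$, $k$ and $h$, one can decide whether $\alpha(G)\ge (n+k)/4$ in time $2^{O(\sqrt{k+h})}n^{O(1)}$.
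\end{theorem}

Both theorems follow from an inequality that needs no sparsity assumption. A non-empty graph $G$ is \emph{indecomposable} if $\alpha(G)<\alpha(G[X])+\alpha(G-X)$ for every non-empty proper subset $X$ of $V(G)$. For instance, every connected $\alpha$-critical graph is indecomposable.

\begin{theorem}\label{thm-main}
Let $G$ be an indecomposable planar graph with $n$ vertices and $m$ edges. Then $2.55\,n-m\le \beta(G)$, where
$$\beta(G)=\begin{cases}
4.4&\text{if $G$ is tight and $n\le 8$,}\\
2.6&\text{if $G$ is tight and $n\ge 12$,}\\
150\ex(G)-100&\text{if $G$ is not tight.}
\end{cases}$$
\end{theorem}

We do not settle Niedermeier's question in full. Planar graphs can have average degree arbitrarily close to $6$, and the range from $5.1$ to $6$ remains open.

The analogous questions for triangle-free planar graphs are well understood. Steinberg and Tovey~\cite{ST} proved that such graphs satisfy $\alpha(G)\ge(n+1)/3$. Dvořák, Masařík, Musílek and Pangrác~\cite{DMMP} determined the extremal graphs, and singled out the case of general planar graphs as a much harder problem. Dvořák and Mnich~\cite{DM} gave a fixed-parameter algorithm above $n/3$, and Dvořák and Venters~\cite{DV} described the nearly extremal graphs. On the fractional side, Zhou~\cite{Zhou} recently constructed infinitely many planar graphs that are minimal with fractional chromatic number $4$, disproving a conjecture of Gimbel, Kündgen, Li and Thomassen~\cite{GKLT}; these graphs are not tight.

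Our proof follows the plan of~\cite{DMMP}: we reduce a minimum counterexample and examine what the reduced graph can look like. The contraction used in the reductions comes from the work of Albertson~\cite{Alb} and of Cranston and Rabern~\cite{CR}. Induction on a linear function of the numbers of vertices and edges is the potential method of Kostochka and Yancey~\cite{KY}, and the last step of the algorithm is the tree-width argument of~\cite{DM}. The main difficulty is that a reduced graph may break into many tight pieces, which we cannot list. We control them by applying the Four Color Theorem to contractions of the graph.

\section{The extremal graphs}

We write $|G|$ and $\|G\|$ for the numbers of vertices and edges of $G$, and we identify a set of vertices with the subgraph it induces. For a set $J$ of vertices, $N[J]$ consists of $J$ and all its neighbors.

By repeated splitting, the vertex set of any graph $G$ can be partitioned into indecomposable subgraphs whose independence numbers add up to $\alpha(G)$. We call such a partition a \emph{decomposition}, and its parts \emph{pieces}. The excesses of the pieces add up to $\ex(G)$.

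\begin{lemma}\label{lem-avoid}
Let $H$ be a tight induced subgraph of a planar graph $G$, and let $L\subseteq V(G)\setminus V(H)$ be connected or empty. Then $H$ has a maximum independent set with no neighbor in $L$.
\end{lemma}
\begin{proof}
We may assume $L\neq\emptyset$. Contract $L$ to a vertex and $4$-color the resulting graph. Each color appears at most $\alpha(H)=|H|/4$ times in $H$, and hence exactly that many times. Take the vertices of $H$ that have the color of the contracted vertex.
\end{proof}

\begin{lemma}\label{lem-basic}
Let $G$ be an indecomposable plane graph.
\begin{enumerate}
\item[(a)] If $\emptyset\ne Y\subsetneq V(G)$, then every maximum independent set of $Y$ has a neighbor outside $Y$. In particular, if $Y$ is tight, then $G-Y$ is disconnected.
\item[(b)] There is no clique $K$, possibly empty, such that $G-K$ is disconnected.
\item[(c)] If $G\neq K_4$, then $G$ does not contain $K_4$. Two adjacent neighbors of a vertex $v$ are consecutive in the cyclic order around $v$.
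\end{enumerate}
\end{lemma}
\begin{proof}
A set violating the first part of (a) can be combined with a maximum independent set of $G-Y$, giving $\alpha(G)=\alpha(Y)+\alpha(G-Y)$. The second part follows by Lemma~\ref{lem-avoid}.

For (b), suppose that $G-K$ is disconnected and let $Z$ be one of its components. Let $K'=\{x\in K:\alpha(Z\cup\{x\})=\alpha(Z)\}$. Since $K'$ is a clique, $\alpha(Z\cup K')=\alpha(Z)$. Let $I$ be a maximum independent set of $G-(Z\cup K')$. It contains at most one vertex $x$ of $K$. If $x$ exists, then $x\notin K'$, so $Z$ has a maximum independent set containing no neighbor of $x$. In either case $\alpha(G)\ge\alpha(Z\cup K')+|I|$, a contradiction.

By (b), every triangle of $G$ bounds a face, which implies (c).
\end{proof}

We label the vertices of $C_8^2$ as $x_0,\ldots,x_7$, with $x_i$ adjacent to $x_{i\pm1}$ and $x_{i\pm2}$ modulo $8$. This graph is $3$-connected, so its plane drawing is unique. The faces are the triangles $x_ix_{i+1}x_{i+2}$ and the quadrilaterals $x_0x_2x_4x_6$ and $x_1x_3x_5x_7$.

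\begin{lemma}\label{lem-eight}
A tight indecomposable graph $H$ with $8$ vertices contains $C_8^2$ as a spanning subgraph.
\end{lemma}
\begin{proof}
The complement of $H$ is triangle-free; extend it to a maximal triangle-free graph $F$ on the same vertices. By Lemma~\ref{lem-basic}(c), $\alpha(F)\le 3$, so $F$ has maximum degree at most $3$. By maximality, $F$ has diameter $2$, and this forces $F$ to be cubic. The only triangle-free cubic graphs on $8$ vertices are the cube and the complement of $C_8^2$, and the cube has independence number $4$.
\end{proof}

We now show that there are infinitely many tight indecomposable graphs. Let $G_0=C_8^2$ and let $z_0$ be one of its vertices. Given $G_t$, let $y_1,\ldots,y_4$ be the neighbors of $z_t$ in cyclic order. We obtain $G_{t+1}$ by replacing $z_t$ with a wheel with center $z_{t+1}$ and rim $r_1r_2r_3r_4$, and joining each $y_i$ to $r_i$ and $r_{i+1}$ (indices modulo $4$). The graph $G_t$ is planar, has $8+4t$ vertices and $16+12t$ edges, and has maximum degree at most $6$.

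\begin{proposition}\label{prop-family}
Every graph $G_t$ is tight and indecomposable. Hence its vertex set cannot be partitioned into smaller tight graphs.
\end{proposition}
\begin{proof}
If an independent set of $G_{t+1}$ contains two vertices of the wheel, then it contains no $y_i$, and these two vertices can be replaced by $z_t$. Hence $\alpha(G_{t+1})\le\alpha(G_t)+1$, and all the graphs are tight.

Say that a set $S$ \emph{exchanges} an edge $pq$ if both $S\cup\{p\}$ and $S\cup\{q\}$ are maximum independent sets. Every maximum independent set meets each piece $H$ of a decomposition in exactly $\alpha(H)$ vertices, so the ends of an exchanged edge lie in the same piece. It therefore suffices to show that the exchanged edges of $G_t$ form a connected spanning subgraph and include all edges at $z_t$.

In $G_0$, every edge is exchanged. Suppose that $S$ exchanges an edge of $G_t$ not incident with $z_t$. Then the same edge of $G_{t+1}$ is exchanged by $S\cup\{z_{t+1}\}$ if $z_t\notin S$, and by $(S\setminus\{z_t\})\cup\{r_1,r_3\}$ otherwise. If $S$ exchanges $z_ty_i$, then $S\cup\{r_{i+2}\}$ exchanges $y_ir_i$, and $S\cup\{y_i\}$ exchanges $z_{t+1}r_{i+2}$. The claim follows by induction.
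\end{proof}

\section{Reducible configurations}

The \emph{potential} of a graph $G$ is $\rho(G)=2.55|G|-\|G\|$, so Theorem~\ref{thm-main} asserts that $\rho(G)\le\beta(G)$. For disjoint vertex sets $X$ and $Y$, we have $\rho(X\cup Y)\le\rho(X)+\rho(Y)$.

We use two operations on a planar graph $G$.

\begin{itemize}
\item Let $X$ be a connected set of vertices, and let $J$ and $A$ be independent sets in $X$ such that $N[J]\subseteq X$ and $|A|=|J|+1\ge2$. The \emph{fold} replaces $X$ by a new vertex $w$, adjacent to those vertices outside $X$ that have a neighbor in $A$. An independent set of the resulting graph $G'$ \emph{lifts} to one in $G$ with $|J|$ more vertices: replace $w$ by $A$ if it contains $w$, and add $J$ otherwise. Hence
$$\ex(G)\ge\ex(G')+4|J|+1-|X|.$$
Moreover, $\|G\|-\|G'\|$ is at least the number of edges incident with $X\setminus A$.

\item Let $u$ and $v$ be non-adjacent vertices whose set $T$ of common neighbors is non-empty. Suppose that each of $N(u)\setminus T$ and $N(v)\setminus T$ consists of three vertices that do not form a triangle. The \emph{double fold} deletes $T$, folds $N[u]\setminus T$ with $J=\{u\}$, and folds $N[v]\setminus T$ with $J=\{v\}$. Here we set $X=N[u]\cup N[v]$. The resulting graph $G'$ has $|G|-|T|-6$ vertices, and its independent sets lift with two more vertices. Hence
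$$\ex(G)\ge\ex(G')+2-|T|.$$
\end{itemize}

We call either operation a \emph{reduction}, and we denote the set of its one or two new vertices by $W$. In both cases $X$ is connected, $G'-W=G-X$, and $G'$ is a minor of $G$, hence planar. A reduction is \emph{balanced} if it is a fold with $|J|\le2$ and $|X|=4|J|+1$, or a double fold with $|T|=2$. Thus a balanced reduction removes $4j$ vertices for some $j\in\{1,2\}$, lifts independent sets with $j$ more vertices, and satisfies $\ex(G')\le\ex(G)$.

We consider the following configurations in a plane graph $G$.

\begin{itemize}
\item \conf{1} is a non-empty connected set $X\subsetneq V(G)$ with $\rho(X)\le40$ that contains an independent set $J$ such that $N[J]\subseteq X$ and $|X|\le4|J|$. The condition on $\rho(X)$ is automatic when $|X|\le 15$. In particular, if $|G|>4$, then a vertex of degree at most $3$ gives \conf{1}.
\item \conf{2} is a pair of non-adjacent vertices of degree $4$ with a common neighbor.
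\item \conf{3} is a vertex of degree $4$.
\item \conf{4} is a pair of triangular faces $xyu$ and $xyv$ with $u\ne v$ and $\deg(u)=\deg(v)=5$.
\end{itemize}

In \conf{4}, we denote the neighbors of $u$ in cyclic order by $x,y,a,b,c$, and those of $v$ by $x,y,a',b',c'$. If $G$ is indecomposable, then the pairs $uv$, $ac$ and $a'c'$ are non-adjacent by Lemma~\ref{lem-basic}(c). If in addition $x$ and $y$ are the only common neighbors of $u$ and $v$, then the \emph{diamond reduction} is the double fold that uses the sets $A=\{a,c\}$ and $A=\{a',c'\}$. We denote its new vertices by $w$ and $w'$, respectively.

\begin{lemma}\label{lem-gain}
If an indecomposable plane graph $G$ with $|G|\ge12$ contains \conf{1} or \conf{2}, then it has a reduction such that $\ex(G')\le\ex(G)-1$ and $\rho(G)\le\rho(G')+40$.
\end{lemma}
\begin{proof}
In \conf{1}, Lemma~\ref{lem-basic}(a) gives $\alpha(X)>|J|$, so we can fold $X$. The excess drops by at least one, and $\rho(G)-\rho(G')\le\rho(X)\le40$.

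Let $u$ and $v$ form \conf{2}. If they have at least two common neighbors, then $N[u]\cup N[v]$ is \conf{1}. Otherwise, since $G$ contains no $K_4$, we can apply a double fold with $|T|=1$. The excess drops by at least one, and the potential drops by at most $7\cdot2.55$.
\end{proof}

\begin{lemma}\label{lem-balanced}
Let $G$ be an indecomposable plane graph with $|G|\ge12$ that contains neither \conf{1} nor \conf{2}. If $G$ contains \conf{3} or \conf{4}, then it has a balanced reduction with $\rho(G)\le\rho(G')$. This reduction is a fold, or else $G$ has minimum degree at least $5$ and it is the diamond reduction. In the latter case, if $bb'\notin E(G)$, then $\rho(G)\le\rho(G')-2.6$.
\end{lemma}
\begin{proof}
The minimum degree of $G$ is at least $4$. We use Lemma~\ref{lem-basic}(c) throughout.

Suppose that $v$ has degree $4$, with neighbors $v_1,\ldots,v_4$ in cyclic order. Then $v_1v_3,v_2v_4\notin E(G)$, and $\deg(v_2)+\deg(v_4)\ge9$ since \conf{2} is absent. Folding $N[v]$ with $A=\{v_1,v_3\}$ removes $4$ vertices and at least $11$ edges, which suffices.

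We may thus assume that the minimum degree is at least $5$ and that $G$ contains \conf{4}. Let $X=N[u]\cup N[v]$. Since \conf{1} is absent, $|X|\in\{9,10\}$. Our reductions will remove $8$ vertices, so we need to remove at least $20.4$ edges.

If $|X|=10$, we use the diamond reduction. The only possible edges within $\{x,y,b,b'\}$ are $xy$ and $bb'$. So at least $18$ edges are incident with this set, and at least $19$ if $bb'\notin E(G)$. We also remove $ua$, $uc$, $va'$ and $vc'$. The total is at least $22$, or at least $23$, respectively.

Suppose that $|X|=9$, and let $s$ be the third common neighbor of $u$ and $v$. We fold $X$ with $J=\{u,v\}$, choosing $A$ as follows. If the two vertices of $N(u)\setminus N(v)$ are non-adjacent, let $A$ consist of them and $v$. The set $N(v)$ spans at most $5$ edges, so at least $20$ edges are incident with it, and two more edges join $u$ to $A$. The same argument applies with $u$ and $v$ swapped.

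In the remaining case, $s\notin\{b,b'\}$. Write $\{a,c\}=\{s,o\}$ and $\{a',c'\}=\{s,o'\}$. Both $bo$ and $b'o'$ are edges and $G$ contains no $K_4$, so some $r\in\{b,o\}$ and $r'\in\{b',o'\}$ are non-adjacent. There is a vertex $z\in\{x,y,s\}$ that is consecutive neither with $r$ around $u$ nor with $r'$ around $v$: take $z=s$ if $(r,r')=(o,o')$, and otherwise one of $x$ and $y$ works. Let $A=\{z,r,r'\}$, and let $Z$ consist of the four vertices of $X\setminus(A\cup\{u,v\})$. Each of $Z\cap N(u)$ and $Z\cap N(v)$ spans at most one edge, and only one pair of vertices of $Z$ lies in neither of these sets. Hence at least $20-3=17$ edges are incident with $Z$. Together with $uz$, $ur$, $vz$ and $vr'$, we remove at least $21$ edges.
\end{proof}

\section{Excluding the configurations}

A \emph{minimum counterexample} is an indecomposable plane graph $G$ with $\rho(G)>\beta(G)$ and with as few vertices as possible. A non-tight graph with at most $19$ vertices has potential less than $50$. Also, $\rho(K_4)=4.2$, and a tight indecomposable graph with $8$ vertices has potential at most $4.4$ by Lemma~\ref{lem-eight}. So a minimum counterexample has at least $12$ vertices, and at least $20$ if it is not tight.

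The reduced graph $G'$ need not be indecomposable, and each of its tight pieces may contribute up to $4.4$ to its potential. We will see that most of these pieces are arranged in chains, where the edges between consecutive pieces cancel this contribution. A \emph{chain} in $G$ is a sequence $H_1,\ldots,H_t$ of disjoint tight indecomposable induced subgraphs such that each graph $G-H_i$ has exactly two components $L_i$ and $R_i$, and $L_{i+1}=L_i\cup H_i$ for $i<t$.

\begin{lemma}\label{lem-chain}
If $H_1,\ldots,H_t$ is a chain in a minimum counterexample $G$, then $\rho(H_1\cup\dots\cup H_t)\le9$.
\end{lemma}
\begin{proof}
For each $i$, we find a pair $(\ell_i,s_i)\in\{(1,3),(2,3),(2,2),(3,2),(3,1)\}$ with the following properties.
\begin{enumerate}
\item[(1)] Every maximum independent set of $L_i$ has at least $\ell_i$ neighbors in $H_i$.
\item[(2)] The graph $L_i\cup H_i$ has $s_i$ maximum independent sets, no two of which share a vertex with a neighbor in $R_i$.
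\item[(3)] $\rho(H_i)\le\ell_is_i$.
\end{enumerate}

Let $I$ be a maximum independent set of $L_i$ whose set $B$ of neighbors in $H_i$ is as small as possible, and let $\ell_i=\min(|B|,3)$. Then (1) holds. Since $G$ is indecomposable, every maximum independent set of $H_i$ with no neighbor in $R_i$ intersects $B$. In particular, $B\ne\emptyset$ by Lemma~\ref{lem-avoid}. For (2), it suffices to find suitable maximum independent sets of $H_i$ disjoint from $B$ and to add $I$ to them. Note that $H_i\neq K_4$ by Lemma~\ref{lem-basic}(c).

If $|H_i|\ge12$, let $s_i=4-\ell_i$. Then $\rho(H_i)\le2.6\le\ell_is_i$ by the minimality of $G$. If $\ell_i\le2$, then at least $s_i$ classes of a $4$-coloring of $H_i$ are disjoint from $B$. If $\ell_i=3$, then Lemma~\ref{lem-avoid} gives the one set we need.

If $|H_i|=8$, then $H_i$ contains $C_8^2$. By Lemma~\ref{lem-basic}(b), each of $L_i$ and $R_i$ is drawn in a quadrilateral face of $C_8^2$, and this face has no chord in $G$. They are in different faces, as otherwise two non-adjacent vertices of the other quadrilateral would contradict Lemma~\ref{lem-basic}(a). Thus $H_i=C_8^2$, and we may assume that $L_i$ attaches to vertices of even index and $R_i$ to vertices of odd index. Then $B$ intersects both $\{x_0,x_4\}$ and $\{x_2,x_6\}$. If $\ell_i=3$, let $s_i=2$ and use $\{x_1,x_5\}$ and $\{x_3,x_7\}$. Otherwise $B=\{x_4,x_6\}$ up to symmetry; let $s_i=3$ and use $\{x_0,x_3\}$, $\{x_0,x_5\}$ and $\{x_2,x_7\}$. In both cases $\rho(H_i)=4.4\le\ell_is_i$.

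By (2) for $i$ and (1) for $i+1$, at least $s_i\ell_{i+1}$ edges join $H_i$ to $H_{i+1}$. Among our five pairs, $\ell_i<\ell_j$ implies $s_i\ge s_j$. The rearrangement inequality therefore gives
$$\rho(H_1\cup\dots\cup H_t)\le\sum_{i=1}^ts_i\ell_i-\sum_{i=1}^{t-1}s_i\ell_{i+1}\le s_t\ell_1\le9.\qedhere$$
\end{proof}

To find the chains, we use an elementary count.

\begin{lemma}\label{lem-links}
Let $Q$ be a connected graph, and let $R$ be a set of $r$ vertices such that every vertex outside $R$ is a cut vertex. Call a vertex outside $R$ a \emph{link} if it has degree two. If $r=1$, then $Q$ has only one vertex. Otherwise, at most $3(r-2)$ vertices outside $R$ are not links, and the links induce a disjoint union of at most $4r-7$ paths.
\end{lemma}
\begin{proof}
A connected graph with at least two vertices has two vertices that are not cut vertices, which settles the case $r=1$. Otherwise, consider the tree whose nodes are the vertices and the blocks of $Q$, with each vertex joined to the blocks containing it. Its leaves belong to $R$, so the degrees of its nodes of degree at least three add up to at most $3(r-2)$. A cut vertex of degree at least three in $Q$ lies in at least three blocks or in a block with at least three vertices. This gives the first bound.

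Both edges at a link are bridges. After suppressing the links, each of their paths becomes a bridge in a graph with at most $4r-6$ vertices. This gives the second bound.
\end{proof}

Given a reduction and a decomposition of $G'$, we call a piece \emph{special} if it intersects $W$, and \emph{ordinary} otherwise.

\begin{lemma}\label{lem-pieces}
Consider a reduction of a minimum counterexample $G$ and a decomposition of $G'$. Then $\rho(G')\le150\ex(G')+9$. Moreover, one of the following holds.
\begin{enumerate}
\item[(i)] $\ex(G')\ge1$ and $\rho(G')\le150\ex(G')-100$.
\item[(ii)] All pieces are special, and at most one of them is not tight.
\item[(iii)] All special pieces are tight, and for their union $S$, the graph $G'-S$ is non-empty and connected.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $q$ be the number of non-tight pieces, and let $p$ be the number of ordinary ones among them. Let $S$ be the union of the special pieces. The set $Y=X\cup(S\setminus W)$ is connected in $G$, and together with the ordinary pieces it partitions $V(G)$. Let $Q$ be obtained from $G$ by contracting $Y$ and each ordinary piece to a vertex. By Lemma~\ref{lem-basic}(a), every tight ordinary piece is a cut vertex of $Q$. We apply Lemma~\ref{lem-links}, with $R$ consisting of $Y$ and the $p$ non-tight ordinary pieces. Each path of links is a chain in $G$.

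All pieces satisfy Theorem~\ref{thm-main} by the minimality of $G$. So the non-tight pieces have total potential at most $150\ex(G')-100q$, and the tight special pieces have total potential at most $8.8$. If $p=0$, there are no other pieces. If $p\ge1$, then by Lemmas~\ref{lem-chain} and~\ref{lem-links}, the union of the tight ordinary pieces has potential at most $4.4\cdot3(p-1)+9(4p-3)\le 50p-9$. In both cases,
$$\rho(G')\le150\ex(G')-100q+\max(9,50p).$$
Since $p\le q$, this proves the first claim, and it proves (i) when $q\ge2$.

Suppose that $q\le1$. If $p=0$, then (ii) holds. If $p=1$, then all special pieces are tight. Moreover, $Q$ has at least two vertices that are not cut vertices, and they belong to $R$. So $Y$ is one of them. Hence $G'-S=G-Y$ is connected, and (iii) holds.
\end{proof}

\begin{corollary}\label{cor-first}
A minimum counterexample $G$ contains neither \conf{1} nor \conf{2}, and it has at least $16$ vertices.
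\end{corollary}
\begin{proof}
If $G$ contains one of the two configurations, then Lemmas~\ref{lem-gain} and~\ref{lem-pieces} give $\ex(G)\ge1$ and $\rho(G)\le150(\ex(G)-1)+49\le\beta(G)$, a contradiction.

Suppose that $|G|<16$. Then $G$ is tight and has $12$ vertices, and $\rho(G)>2.6$ means that $\|G\|\le27$. As the minimum degree is at least $4$, at least six vertices have degree $4$. Since \conf{2} is absent, the vertices of degree $4$ form cliques whose closed neighborhoods are pairwise disjoint. Each of these neighborhoods has at least five vertices, and $G$ contains no $K_4$. So there are exactly two cliques, and both are triangles.

Six edges leave each of these triangles, and at most two of them go to the same vertex. Hence each triangle has at least three neighbors. Take a neighbor $y$ of the first triangle and a neighbor $y'$ of the second. Each of them has a non-neighbor in its triangle, so $\alpha(G)=3$ forces $yy'\in E(G)$. Thus $G$ contains $K_{3,3}$, a contradiction.
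\end{proof}

We will use the following consequence of minimality twice. Let $G$ be a minimum counterexample, and let $H$ be a smaller indecomposable planar graph with $\ex(H)\le\ex(G)$. Then
\begin{equation}\label{eq-mono}
\rho(H)\le\beta(H)\le\beta(G),\quad\text{unless $H$ is tight and $|H|\le8$.}
\end{equation}

\begin{lemma}\label{lem-two}
Consider a balanced reduction of a minimum counterexample $G$ such that $\rho(G)\le\rho(G')$ and $|G'|\ge12$. Then every decomposition of $G'$ has exactly two pieces. Both are special, and at least one is tight.
\end{lemma}
\begin{proof}
We go through the outcomes of Lemma~\ref{lem-pieces}. Since $\ex(G')\le\ex(G)$, outcome (i) would give $\rho(G)\le\beta(G)$.

Suppose that (iii) holds. Then $S$ is tight, and by Lemma~\ref{lem-avoid} it contains an independent set of size $|S|/4$ with no neighbor in $G'-S$. Let $Y=X\cup(S\setminus W)$, so that $|Y|=|S|+4j$ with $j\in\{1,2\}$. The independent set lifts to an independent set of size $|Y|/4$ in $Y$, with no neighbor outside $Y$. The set $Y$ is a connected proper subset of $V(G)$. Since $G'[S]$ is a minor of $G[Y]$, we have $\rho(Y)\le\rho(S)+8\cdot2.55\le8.8+20.4$. Thus $Y$ is \conf{1}, contrary to Corollary~\ref{cor-first}.

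Hence (ii) holds. If there were only one piece, then (\ref{eq-mono}) would give $\rho(G)\le\rho(G')\le\beta(G)$.
\end{proof}

\begin{lemma}\label{lem-none}
A minimum counterexample contains none of \conf{1}, \ldots, \conf{4}.
\end{lemma}
\begin{proof}
By Corollary~\ref{cor-first}, we may suppose that a minimum counterexample $G$ contains \conf{3} or \conf{4}. Consider the reduction given by Lemma~\ref{lem-balanced}. If $G$ has a vertex of degree $4$, then this reduction removes four vertices. Otherwise $2.6<\rho(G)\le|G|/20$, and so $|G|>52$. In both cases $|G'|\ge12$, and Lemma~\ref{lem-two} applies. Since there are two special pieces, the reduction is the diamond reduction, and $G$ has minimum degree at least $5$. Let $H$ and $H'$ be the pieces containing $w$ and $w'$, respectively.

We claim that \emph{if $H$ is tight, then $bb'\notin E(G)$ and $|H|\ge12$}. Let
$$K=V(H)\setminus\{w\}\quad\text{and}\quad D=\{x,y,v,a',b',c'\}\cup(V(H')\setminus\{w'\}).$$
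The sets $K$, $D$ and $\{u,a,b,c\}$ partition $V(G)$. Both $K$ and $D$ are connected in $G$, the former by Lemma~\ref{lem-basic}(b) applied to $H$.

If $a$ had no neighbor in $K$, then $K\cup\{c\}$ would induce a copy of $H$ in $G$. The remaining set $D\cup\{u,a,b\}$ is connected, which would contradict Lemma~\ref{lem-basic}(a). So $a$ has a neighbor in $K$, and likewise so does $c$. Hence the path $auc$ extends through $K$ to a cycle. This cycle separates $b$ from $x$ and avoids $D$. It follows that $b$ has no neighbor in $D$; in particular, $bb'\notin E(G)$.

Suppose that $|H|=4$. Then $K$ is a triangle $p_1p_2p_3$, and each of its vertices is adjacent to $a$ or $c$. The vertex $b$ has degree at least $5$ and at most two neighbors in $K$, so we may assume that $N(b)=\{u,a,c,p_1,p_2\}$. By Lemma~\ref{lem-basic}(c), we may also assume that the cyclic order around $b$ is $a,u,c,p_2,p_1$. Then $ap_2$ and $cp_1$ are not edges, and so $ap_1$ and $cp_2$ are. By symmetry, let $p_3$ be adjacent to $a$. Now the neighborhood of $p_1$ contains the cycle $abp_2p_3$. By Lemma~\ref{lem-basic}(c), $p_1$ has degree $4$, a contradiction.

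Suppose that $|H|=8$. Then $H$ contains $C_8^2$, and we may assume that $w=x_0$. Contracting the connected set $V(G)\setminus K$ to the vertex $x_0$ gives a planar supergraph of $C_8^2$ with the same vertices. Neither $x_3$ nor $x_5$ shares a face of $C_8^2$ with $x_0$, so all their neighbors in $G$ lie in $K$. To have degree at least $5$, they need the edges $x_3x_7$ and $x_1x_5$. These two edges would cross, which proves the claim.

The same claim holds for $H'$. By symmetry, assume that $H$ is tight. Then $\rho(H)\le2.6$, and Lemma~\ref{lem-balanced} gives
$$\rho(G)\le\rho(G')-2.6\le\rho(H)+\rho(H')-2.6\le\rho(H').$$
We have $\ex(H')\le\ex(G)$, and $|H'|\ge12$ if $H'$ is tight. So (\ref{eq-mono}) gives $\rho(G)\le\beta(G)$, a contradiction.
\end{proof}

\section{Unavoidability}

It remains to show that a graph of positive potential contains one of the configurations.

\begin{lemma}\label{lem-unav}
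Let $G$ be a $2$-connected plane graph with $n$ vertices, $m$ edges and minimum degree at least $5$. If $G$ does not contain \conf{4}, then $m>18n/7$.
\end{lemma}
\begin{proof}
Let $t$ be the number of triangular faces, and let $m_2$ be the number of edges incident with two triangular faces. There are $m-n+2$ faces, so $2m\ge4(m-n+2)-t$, and thus $t>2m-4n$. Counting incidences between edges and triangular faces gives $3t\le m+m_2$. Hence $m_2>5m-12n$.

For each edge counted by $m_2$, one of the two incident triangles has a vertex of degree at least $6$ opposite to this edge. A vertex $z$ plays this role for at most $\deg(z)$ edges, and $\deg(z)\le6(\deg(z)-5)$ when $\deg(z)\ge6$. Therefore
$$5m-12n<m_2\le6\sum_{z\in V(G)}(\deg(z)-5)=12m-30n,$$
which gives $7m>18n$.
\end{proof}

\section{Independent sets}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Suppose that there is a minimum counterexample $G$. It is $2$-connected by Lemma~\ref{lem-basic}(b). By Lemma~\ref{lem-none}, it has minimum degree at least $5$ and does not contain \conf{4}. Since $18/7>2.55$, Lemma~\ref{lem-unav} gives $\rho(G)<0<\beta(G)$, a contradiction.
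\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-struct}]
Take a decomposition of $G$. Every piece $H$ satisfies $\rho(H)\ge|H|/20$. By Theorem~\ref{thm-main}, a tight piece has at most $52$ vertices, and any other piece $H$ has at most $3000\ex(H)$ vertices. Summing over the non-tight pieces gives the first claim. For the second, note that a partition into tight subgraphs implies $\alpha(G)\le|G|/4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-alg}]
Let $\gamma=2.55-d/2$ and $M=\lceil9/\gamma\rceil$. Call a set $Y$ of at most $M$ vertices \emph{removable} if it is tight and has a maximum independent set with no neighbor outside $Y$. Deleting a removable set does not change the excess. By exhaustive search, we delete such sets in polynomial time until none is left. Let $G$ now denote the remaining graph. We show that if $\ex(G)<k$, then $G$ has tree-width $O(\sqrt{k+h})$.

Take a decomposition of $G$. Call a piece \emph{small} if it is tight and has at most $M$ vertices, and \emph{big} otherwise. Let $U$ be the union of the big pieces. By the assumption on $G$, their potentials add up to at least $\gamma|U|-h$. A tight big piece $H$ has potential at most $4.4\le\gamma|H|/2$, so by Theorem~\ref{thm-main} the same sum is at most $150k+\gamma|U|/2$. Hence $|U|=O(k+h)$.

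Let $Q$ be obtained from $G$ by contracting every piece to a vertex. Since no small piece is removable, Lemma~\ref{lem-avoid} shows that each small piece is a cut vertex of its component of $Q$. Apply Lemma~\ref{lem-links} to each component, with $R$ being the set of its big pieces. It follows that all but $O(k+h)$ small pieces are links, and that the links form $O(k+h)$ paths.

Let $G^*$ be obtained from $G$ by contracting only the small pieces. The internal vertices of the paths of links have degree two in $G^*$, and $G^*$ has only $O(k+h)$ other vertices. So $G^*$ is a subdivision of a planar multigraph with $O(k+h)$ vertices, and its tree-width is $O(\sqrt{k+h})$ by~\cite{RST}. Undoing the contractions multiplies the size of each bag of a tree decomposition by at most $M$. Thus $G$ has tree-width at most some $t=O(\sqrt{k+h})$.

We now run the algorithm of Bodlaender et al.~\cite{Bod}. In time $2^{O(t)}n$, it either reports that the tree-width of $G$ exceeds $t$, or returns a tree decomposition of width at most $5t+4$. In the first case $\ex(G)\ge k$, and the answer is positive. In the second case we compute $\alpha(G)$ by dynamic programming in time $2^{O(t)}n$, and compare $\ex(G)$ with $k$.
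\end{proof}

\end{document}
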